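\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=22mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Ha}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{The distance between homotopy classes in $W^{s,p}(M;\N)$\\ and a weighted Plateau problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
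Let $M$ and $\N$ be closed manifolds, $0<s\le1$ and $1<p<\infty$. We compute the sup-inf distance $\Dist_{W^{s,p}}$ between any two homotopy classes of maps from $M$ to $\N$. If the classes first differ on the $k$-skeleton of $M$, the distance is zero for $sp<k$ and infinite for $sp>k$. For $sp=k$, its $p$-th power is an explicit constant times the least weighted area of a set of codimension $k$ outside which the classes agree. The weights are minimal $W^{s,p}$-energies on $\Sp^k$. In particular the distance is symmetric, a property that can fail in $W^{1,1}$. The case $M=\N=\Sp^1$, $sp=1$ is a theorem of Shafrir.
\end{abstract}

\section{Introduction}
Let $M,\N\subset\R^\nu$ be smooth closed connected manifolds and let $m=\dim M\ge1$. For $0<s\le1$, $1<p<\infty$ and $w:M\to\R^\nu$ put
\begin{equation}\label{eq:energy}
E(w)=|w|^p_{W^{s,p}}=\int_M e_w,\qquad
e_w(x)=\begin{cases}\displaystyle\int_M\frac{|w(x)-w(y)|^p}{|x-y|^{m+sp}}\,dy,&s<1,\\[2mm] |\nabla w(x)|^p,&s=1.\end{cases}
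\end{equation}
We use the same notation on other domains, with $m$ replaced by their dimension. Given a homotopy class $\alpha\in[M,\N]$, let $\E_\alpha$ be the $W^{s,p}$-closure of the Lipschitz maps in $\alpha$. Our subject is the quantity
\begin{equation}\label{eq:Dist}
\Dist_{W^{s,p}}(\E_\alpha,\E_\beta)=\sup_{f\in\E_\alpha}\ \inf_{g\in\E_\beta}|f-g|_{W^{s,p}}.
\end{equation}
Its value does not change if $f$ or $g$ is restricted to the Lipschitz maps in its class.

Brezis, Mironescu and Shafrir \cite{BMS1} introduced \eqref{eq:Dist} for $M=\N=\Sp^m$ and $sp\ge m$, where the classes are labeled by the degree. They showed that it is finite for $sp=m$ and infinite for $sp>m$, and asked whether it is symmetric. Shafrir \cite{Sh} proved that on the circle
\begin{equation}\label{eq:Sh}
\Dist_{W^{1/p,p}}(\E_{d_1},\E_{d_2})=\sigma_p(d_2-d_1),\qquad\text{where }\sigma_p(d)=\inf_{f\in\E_d}|f|_{W^{1/p,p}}.
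\end{equation}
Frank and Ivanisvili \cite{FI} recently obtained the corresponding formula in $W^{1,m}(\Sp^m;\Sp^m)$, using the bubbling theorem of Detaille and Van Schaftingen \cite{DVS}. In both results $sp=m$, and one passes from one class to the other by inserting a bubble at a point. For $sp<m$, an exact formula is known in $W^{1,1}(\Omega;\Sp^1)$ \cite{BMS2}. Its proof uses the group structure of $\Sp^1$ and the locality of the energy.

Here we allow all domains, all targets and all exponents in \eqref{eq:energy}. For $\alpha\ne\beta$, let $k=k(\alpha,\beta)\in\{1,\dots,m\}$ be the least integer such that the restrictions of $\alpha$ and $\beta$ to the $k$-skeleton of $M$ are not homotopic. By cellular approximation, $k$ does not depend on the cell structure. We always write $n=m-k$.

Suppose that $sp=k$. For a continuous map $h:\Sp^k\to\N$ set
\begin{equation*}
\sigma(h)=\inf\{E(v)\,;\ v:\Sp^k\to\N\text{ is Lipschitz and freely homotopic to }h\}.
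\end{equation*}
This number is invariant under reflections, so it makes sense for maps defined on any topological $k$-sphere. Let $K$ be a smooth triangulation of $M$, with $n$-skeleton $K^n$, and let $f\in\alpha$, $g\in\beta$. Since $M\setminus K^n$ deformation retracts onto a complex of dimension $k-1$, there is a homotopy $H$ from $f$ to $g$ on $M\setminus K^n$. For each $n$-simplex $\tau$ take a small $k$-disc $D$ that crosses $\tau$ transversally. Together, $f$, $g$ and $H$ define a map $h_\tau:\partial(D\times[0,1])\to\N$. We set
\begin{equation}\label{eq:A}
\A(\alpha,\beta)=\inf_{K,f,g,H}\ \sum_{\dim\tau=n}\sigma(h_\tau)\,\Ha^n(\tau).
\end{equation}
Finally, let $\kappa=1$ if $s=1$, and
\begin{equation}\label{eq:kappa}
\kappa=\int_{\R^n}\frac{dy}{(1+|y|^2)^{(m+k)/2}}=\frac{\pi^{n/2}\,\Gamma(k)}{\Gamma\big((m+k)/2\big)}\qquad\text{if }s<1.
\end{equation}
Throughout, $\R^0$ is a point of measure one.

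\begin{theorem}\label{th:main}
Let $0<s\le1$ and $1<p<\infty$. Let $\alpha\neq\beta$ belong to $[M,\N]$ and let $k=k(\alpha,\beta)$. Then
\begin{equation}\label{eq:main}
\Dist^p_{W^{s,p}}(\E_\alpha,\E_\beta)=\begin{cases}0,&sp<k,\\ \kappa\,\A(\alpha,\beta)\in(0,\infty),&sp=k,\\ \infty,&sp>k.\end{cases}
\end{equation}
In particular, $\Dist_{W^{s,p}}$ is symmetric, and hence equals the Hausdorff distance between the classes.
\end{theorem}

When $M=\N=\Sp^m$ we have $n=0$ and $\kappa=1$. The degrees of the $h_\tau$ add up to $d_2-d_1$, and by the subadditivity of $\sigma$ a single point is optimal in \eqref{eq:A}. Thus \eqref{eq:main} contains \eqref{eq:Sh} and the formula of \cite{FI}. When $k<m$, the distance is the value of a Plateau problem. For circle-valued maps the classes are the elements of $H^1(M;\Z)$, and the result reads as follows, with $\omega_{m-1}$ the volume of the unit ball of $\R^{m-1}$.

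\begin{corollary}\label{cor}
Let $M$ be oriented and $\N=\Sp^1$. For every $p\in(1,\infty)$,
\begin{equation}\label{eq:circle}
\Dist^p_{W^{1/p,p}}(\E_\alpha,\E_\beta)=\omega_{m-1}\inf\sum_\tau\sigma_p^p(d_\tau)\,\Ha^{m-1}(\tau),
\end{equation}
where $\sum d_\tau\tau$ runs over the integral cycles, in all smooth triangulations, that are Poincar\'e dual to $\beta-\alpha$. On the torus $M=(\Sp^1)^m$ the classes are labeled by $\Z^m$, and for $1<p\le4$,
\begin{equation}\label{eq:torus}
\Dist^p_{W^{1/p,p}}(\E_{d_1},\E_{d_2})=\omega_{m-1}(2\pi)^{m-1}\,\frac{2^p\pi^{3/2}\,\Gamma(\frac{p-1}2)}{\Gamma(\frac p2)}\,|d_2-d_1|,\qquad d_1,d_2\in\Z^m,
\end{equation}
where $|\cdot|$ is the Euclidean norm.
\end{corollary}

\begin{remark}\label{rem}
The assumption $p>1$ cannot be dropped. The first line of \eqref{eq:main} holds for $p=1$ with the same proof, which leaves only the case $s=p=k=1$. At the end of the paper we give a surface $\N$ for which $\Dist$ is not symmetric in $W^{1,1}(\Sp^1;\N)$. We do not treat $s>1$, and we do not compute any new value of $\sigma$. The values of $\sigma_p$ used in \eqref{eq:torus} are due to Martino, Mazowiecka and Schikorra \cite{MMS}.
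\end{remark}

The upper bounds in \eqref{eq:main} combine the dipole construction of Brezis, Coron and Lieb \cite{BCL} with a retraction argument of White \cite{W}. For $s=1$, the case $sp<k$ is essentially contained in \cite{W,HL}.

For the lower bounds we need maps in $\alpha$ that are far from $\beta$. Fix a Lipschitz map $f_0\in\alpha$ and an integer $j\ge1$. For small $\rho>0$ take a maximal set of points $q\in M$ whose mutual geodesic distances are at least $6\rho$. Let $\psi:M\to M$ collapse each ball $B_\rho(q)$ to $q$, stretch $B_{2\rho}(q)\setminus B_\rho(q)$ radially onto $B_{2\rho}(q)$, and fix all other points. Choose $1$-Lipschitz curves $\Gamma_q:[0,\infty)\to\N$ that start at $f_0(q)$, pass within $1/j$ of every point of $\N$, and are constant after a time that depends only on $j$. Set
\begin{equation}\label{eq:fj}
f_j=f_0\circ\psi+\sum_q\big(\Gamma_q(\ell_q/j)-\Gamma_q(0)\big),\qquad \ell_q(x)=\log_+\frac{\rho}{d_M(x,q)}.
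\end{equation}
This is a Lipschitz map into $\N$, and shortening the curves shows that $f_j\in\alpha$. The radius $\rho=\rho_j$ is fixed in Lemma~\ref{lem:pin}.

\begin{proposition}\label{prop:lower}
The number $\liminf_{j\to\infty}\inf_{g\in\E_\beta}E(g-f_j)$ is infinite if $sp>k$. If $sp=k$, it is positive and at least $\kappa\A(\alpha,\beta)$.
\end{proposition}

The use of rapid oscillations to force $g-f_j\to0$ comes from the zig-zag maps of \cite{BMS1,BMS2,Sh} and the pinning construction of \cite{FI}. Our oscillations fill the whole target but are small in BMO, and this is what allows an arbitrary $\N$. On $k$-dimensional discs we use extension by averages and coverings by hyperbolic balls, as in \cite{BBM,VS}. The set that carries the topological defect is shown to be rectifiable through a BV estimate for slices. This idea is taken from the theory of currents \cite{AK,J}; Hardt and Rivi\`ere \cite{HR} proved a related rectifiability result for homotopy singularities. For $s<1$, the sharp constant comes from slicing along graphs of random linear maps, whose law is chosen to reproduce the kernel in \eqref{eq:energy}.

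Section~\ref{sec:prel} contains the properties of $\sigma$ and of $f_j$, and an approximation lemma. The estimates behind the lower bound are in Section~\ref{sec:key}. The statements above are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}
Fix $\delta>0$ such that the nearest point projection $\Pi$ onto $\N$ is smooth on the $4\delta$-neighborhood of $\N$. For small $\ve$, it is $(1+C\ve)$-Lipschitz on the $\ve$-neighborhood. Directly from \eqref{eq:energy},
\begin{equation}\label{eq:lip}
E(w)\le2\int_{\{w\ne0\}}e_w,\qquad\text{and}\qquad e_w(x)\le CL^{sp}\ \text{ if }\ |w(x)-w(\cdot)|\le C\min(1,L|x-\cdot|).
\end{equation}
Let $D$ be $\R^k$ or a compact convex subset of $\R^k$ with nonempty interior. For $x\in D$ and $0<t\le\operatorname{diam}D$ put $D_t(x)=D\cap B_t(x)$ and
\begin{equation*}
\bar w(x,t)=\fint_{D_t(x)}w,\qquad \osc w(x,t)=\fint_{D_t(x)}\fint_{D_t(x)}|w(y)-w(z)|\,dy\,dz.
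\end{equation*}
For continuous $w$ we also set $\bar w(x,0)=w(x)$. If $v$ takes values in $\N$, then $\dist(\bar v,\N)\le\osc v$. If $sp=k$, Poincar\'e's inequality gives
\begin{equation}\label{eq:poinc}
\osc w(x,t)^p\le C\int_{D_t(x)}e_w.
\end{equation}

A \emph{bubble} is a Lipschitz map $\R^k\to\N$ that is constant outside a compact set. For $sp=k$, the energy is invariant under stereographic projection, and smooth maps are dense in $W^{s,p}(\Sp^k;\N)$ \cite{SU,BN}. By \eqref{eq:lip}, a Lipschitz map can be made constant near a point by a homotopy that changes it little in $W^{s,p}$. Hence $\sigma$ can be computed with bubbles. Moreover, every $v:\R^k\to\N$ of finite energy is a limit of bubbles, in the seminorm and in $L^1_{\rm loc}$. Let $\mathbb B_R$ be the ball of radius $R$ about $(0,1)$ in the hyperbolic space $\R^k\times(0,\infty)$.

\begin{lemma}\label{lem:sigma}
Let $sp=k$.
\begin{enumerate}
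\item[(a)] For $a\in\pi_k(\N,y)$, $\sigma(a)$ is the infimum of $E$ over the bubbles that equal $y$ near infinity and represent $a$.
\item[(b)] Let $h$ be a continuous map into $\N$, defined on $\Sp^{k+1}$ minus the disjoint interiors of finitely many piecewise smooth balls $B_i$. Then each $\sigma(h|_{\partial B_i})$ is at most the sum of the others.
\item[(c)] There is $\ve_0>0$ such that $\sigma(h)\ge\ve_0$ unless $h$ is null-homotopic.
\item[(d)] If $v:\R^k\to\N$ has finite energy, then for all large $R$ we have $\dist(\bar v,\N)\le\delta$ on $\partial\mathbb B_R$ and $\sigma(\Pi\circ\bar v|_{\partial\mathbb B_R})\le E(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $v$ be a bubble that is freely homotopic to $a$ and constant outside $B_1$. Put $\chi_R=\min(1,\log_+|x|/\log R)$. For a suitable Lipschitz path $\lambda$ from $v(\infty)$ to $y$, the bubble $v+\lambda\circ\chi_R-\lambda(0)$ represents $a$. Since $p>1$, we have $E(\chi_R)\le C(\log R)^{1-p}\to0$.

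(b) Using (a) and placing two bubbles far apart, we get $\sigma(aa')\le\sigma(a)+\sigma(a')$. By the homotopy addition theorem, suitable based representatives of the maps $h|_{\partial B_i}$ have trivial product.

(c) If a bubble $v$ has small energy, then $\Pi\circ\bar v$ is defined everywhere by \eqref{eq:poinc}, and it is a null-homotopy of $v$.

(d) Take bubbles $v_i\to v$. By \eqref{eq:poinc}, $\osc v_i\le\osc v_{i_0}+\delta/2$ for some $i_0$ and all $i\ge i_0$. The function $\osc v_{i_0}$ tends to zero at the boundary of the hyperbolic space. So for large $R$ and all $i\ge i_0$, the map $\Pi\circ\bar v_i$ is continuous on the closed shell between $\partial\mathbb B_R$ and $\R^k\cup\{\infty\}$. Thus $\sigma(\Pi\circ\bar v_i|_{\partial\mathbb B_R})\le E(v_i)$. Finally, $\bar v_i\to\bar v$ uniformly on $\partial\mathbb B_R$.
\end{proof}

Let $f,g$ be continuous maps from a $k$-cell $D$ to $\N$. If $|f-g|<\delta$ on $\partial D$, then $\Pi((1-\lambda)f+\lambda g)$ is defined on $\partial(D\times[0,1])$, and we write $\sigma(f,g;D)$ for the value of $\sigma$ on this map. Otherwise we set $\sigma(f,g;D)=\infty$. Lemma~\ref{lem:sigma}(b) gives the following rule.

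\medskip\noindent\textbf{Addition rule.} \emph{Let $f,g$ be continuous on a polyhedral ball $X$. Suppose that $X=D_0$ is subdivided into $k$-cells $D_1,\dots,D_I$, or that $\partial X$ is subdivided into $k$-cells $D_0,\dots,D_I$. Then each $\sigma(f,g;D_i)$, $0\le i\le I$, is at most the sum of the others.}
\medskip

We shall use two properties of the maps \eqref{eq:fj}.

\begin{lemma}\label{lem:pin}
If the radii $\rho_j$ are small enough, the following hold.
\begin{enumerate}
\item[(a)] $\|g-f_j\|_{L^p}\le Cj^{-1}(1+|g-f_j|_{W^{s,p}})$ for every Lipschitz map $g:M\to\N$.
\item[(b)] Let $D\subset\R^k$ be a cube or a simplex, let $\Lambda:D\to\R^m$ be affine, and let $\chi:\Lambda(D)\to M$ be $L$-bi-Lipschitz. Then $\osc(f_j\circ\chi\circ\Lambda)(x,t)\le C(t+1/j)$, where $C=C(D,\Lambda,L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $w=g-f_j$, let $B=B_{6\rho}(q)$ and let $w_B$ be the mean of $w$ on $B$. If $y\in\N$ maximizes $y\cdot w_B$, then $\dist(y+w_B,\N)\ge|w_B|$. The inequality $|f_j-y|\le2/j$ holds on a subset of $B$ of measure at least $c_j|B|$, where $c_j>0$ does not depend on $\rho$, $q$ or $y$. At the points $x$ of this subset,
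\[
|w_B|\le|y+w_B-g(x)|\le2/j+|w(x)-w_B|.
\]
Hence $|w_B|\le2/j+c_j^{-1}\fint_B|w-w_B|$. The balls $B$ cover $M$ with bounded overlap, so Poincar\'e's inequality yields $\|w\|_{L^p}\le C/j+Cc_j^{-1}\rho^s|w|_{W^{s,p}}$. We choose $\rho_j^s\le c_j/j$.

(b) Put $\gamma=\chi\circ\Lambda$. We may assume that the linear part $\Lambda_0$ of $\Lambda$ is not zero. The maps $f_0\circ\psi$ are uniformly Lipschitz and contribute at most $Ct$. Let $d_q$ be the minimum of $d_M(\gamma(\cdot),q)$ on $D$, attained at $x_q$. By the triangle inequality, $d_M(\gamma(x),q)$ is comparable to $\max(|\Lambda_0(x-x_q)|,d_q)$. Thus, up to a bounded error, $\ell_q\circ\gamma$ is a truncation of the BMO function $\log(\rho/|\Lambda_0(x-x_q)|)$. It follows that $\osc(\ell_q\circ\gamma)\le C$, and that the mean of $\ell_q\circ\gamma$ on any $D_\rho(x)$ is at most $C$.

Only a bounded number of these functions are nonzero on a given $D_\rho(x)$. Since $\Gamma_q$ is $1$-Lipschitz, (b) follows for $t\le\rho$. For $t>\rho$, a covering by balls of radius $\rho$ shows that the mean of $\sum_q\ell_q\circ\gamma$ on $D_t(x)$ is at most $C$, and (b) follows again.
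\end{proof}

Given a smooth triangulation $K$, we identify $M$ with the polyhedron and take convex combinations inside its simplices. Let $\hat\tau$ be the barycenter of a simplex $\tau$ and $\tau^*$ its dual cell. For $0\le l\le m$, let $S_l$ be the union of the dual cells of dimension at most $l$. Every $x\in M$ can be written as
\[
x=(1-t)y+tz,\qquad y\in K^{m-l-1},\quad z\in S_l,\quad 0\le t\le1,
\]
with $y$ and $z$ in one simplex of the barycentric subdivision. The function $t$ is Lipschitz, $|\{t\le r\}|\le Cr^{l+1}$, $|\nabla z|\le C/t$ and $|\nabla y|\le C/(1-t)$. If $l=m$, then $t=1$ and $z=x$.

Taking $l=k-1$, we see that any homotopy from $f$ to $g$ on $S_{k-1}$ extends to $M\setminus K^n$, and that $h_\tau$ can be computed on $D=\tau^*$. The sum in \eqref{eq:A} does not change when $K$ is subdivided. Also, $f$ may be prescribed in \eqref{eq:A}, since $H$ can be preceded by a homotopy defined on all of $M$.

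The next lemma is a version of the argument of \cite{W,HL}.

\begin{lemma}\label{lem:remove}
Let $sp<l+1$. Let $u:\{t>0\}\to\N$ have the form $u(x)=\Psi(x,z(x))$, where $\Psi:M\times S_l\to\R^\nu$ is Lipschitz. If $u|_{S_l}$ is homotopic to the restriction of a map in $\beta$, then $u\in\E_\beta$.
\end{lemma}
\begin{proof}
We may assume $l<m$. The polyhedron $\{t\ge1/2\}$ deformation retracts onto $S_l$. By homotopy extension and approximation, there is a Lipschitz map $g\in\beta$ that equals $u$ on this polyhedron. Write $x_\lambda=(1-\lambda)y+\lambda z$. For $0<r\le1/4$ define
\[
g_r(x)=\begin{cases}g(x_{t/(2r)}),&t\le r,\\ u(x_{\lambda(t)}),&r\le t\le2r,\\ u(x),&t\ge2r,\end{cases}
\]
where $\lambda(t)$ is affine, $\lambda(r)=1/2$ and $\lambda(2r)=2r$. Since $u(x_\lambda)=\Psi(x_\lambda,z(x))$, the map $g_r$ is $C/r$-Lipschitz. It depends continuously on $r$, and $g_{1/4}$ is homotopic to $g$, so $g_r\in\beta$. By \eqref{eq:lip}, $E(g_r-g_{r/2})\le Cr^{l+1-sp}$. Hence $g_{2^{-i}}\to u$ in $W^{s,p}$.
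\end{proof}

\section{The key lemmas}\label{sec:key}
The first lemma compares energy and topology on a single $k$-dimensional disc. It involves the energy of $g_j-f_j$ only; the energies of $f_j$ and $g_j$ may be unbounded.

\begin{lemma}\label{lem:disc}
Let $sp=k$, let $D\subset\R^k$ be a cube or a simplex, and let $f_j,g_j:D\to\N$ be any Lipschitz maps. Put $w_j=g_j-f_j$ and assume that
\begin{equation}\label{eq:hyp}
\osc f_j(x,t)\le C(t+1/j),\qquad \|w_j\|_{L^p}\to0,\qquad\int_D\frac{e_{w_j}(x)}{\dist(x,\partial D)^{1/2}}\,dx\le C.
\end{equation}
Then $\sigma(f_j,g_j;D)\le E(w_j)+o(1)$.
\end{lemma}
\begin{proof}
We may pass to subsequences. Fix $T>0$ such that $\osc f_j\le\delta$ on $D\times(0,T]$ for large $j$. By \eqref{eq:poinc} and \eqref{eq:hyp},
\begin{equation}\label{eq:bdry}
\osc w_j(x,t)^p\le C\big(t+\dist(x,\partial D)\big)^{1/2}.
\end{equation}
Summing over dyadic radii gives $|\bar w_j(x,t)-\bar w_j(x,t_0)|\le Ct_0^{1/(2p)}$ for $x\in\partial D$ and $0\le t\le t_0$. For each $t_0>0$, both $\bar w_j$ and $\osc w_j$ tend to zero uniformly on $\{t\ge t_0\}$. Therefore $\bar w_j\to0$ uniformly on the disc $F=(\partial D\times[0,T])\cup(D\times\{T\})$.

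For large $j$, the map $\Pi(\bar f_j+\lambda\bar w_j)$ is thus defined on $F$ for $0\le\lambda\le1$, and on all of $D\times[0,T]$ for $\lambda=0$. It provides a homotopy, relative to the boundary, between $\Pi\circ\bar g_j|_F$ and the disc formed by $f_j$ and $\Pi(f_j+\lambda w_j)|_{\partial D\times[0,1]}$. Closing both discs with $g_j$, we obtain
\begin{equation}\label{eq:cyl}
\sigma(f_j,g_j;D)=\sigma\big(\Pi\circ\bar g_j|_{\partial(D\times[0,T])}\big).
\end{equation}

The map $\Pi\circ\bar g_j$ is continuous on $D\times[0,T]$ outside $Z_j=\{\osc w_j\ge\delta\}$. On $Z_j$ we have $t\to0$ uniformly, and then $\dist(x,\partial D)\ge c>0$ by \eqref{eq:bdry}. We claim that $Z_j$ is covered by a bounded number of hyperbolic unit balls. Indeed,
\[
\osc w_j(x,t)\le Ct^sH_j(x)\qquad\text{with }\|H_j\|_{L^p}\le C,
\]
where $H_j=e_{w_j}^{1/p}$ if $s<1$, and $H_j$ is the maximal function of $|\nabla w_j|$ if $s=1$. Hence the set $\{\osc w_j\ge3^{-2k}\delta\}$ has volume at most $C\int H_j^{k/s}\le C$ for the hyperbolic measure $t^{-k-1}dx\,dt$. For each $(x,t)\in Z_j$ this set contains $B_t(x)\times[2t,3t]$, which proves the claim.

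Along a subsequence we can now find points $(x_j^i,t_j^i)\in Z_j$, $1\le i\le I$, whose mutual hyperbolic distances tend to infinity, and such that the hyperbolic balls $B_j^i$ of a fixed radius $R$ about them cover $Z_j$. We may assume that all ratios $t_j^l/t_j^i$ converge in $[0,\infty]$. We may also assume that, in $L^p_{\rm loc}(\R^k)$ and a.e.,
\[
w_j(x_j^i+t_j^i\,\cdot)\to w^i,\qquad f_j(x_j^i+t_j^i\,\cdot)\to y^i,
\]
where $y^i$ is a constant by the first condition in \eqref{eq:hyp}. Then $y^i+w^i$ takes values in $\N$ and has finite energy. Increase $R$ so that Lemma~\ref{lem:sigma}(d) applies to these maps. The rescaled averages converge uniformly on $\partial\mathbb B_R$. So \eqref{eq:cyl} and Lemma~\ref{lem:sigma}(b) give, for large $j$,
\[
\sigma(f_j,g_j;D)\le\sum_i\sigma(\Pi\circ\bar g_j|_{\partial B_j^i})\le\sum_iE(w^i).
\]

It remains to show that $\sum_iE(w^i)\le\liminf E(w_j)$. Fix $L>0$. From each Euclidean ball $B_{Lt_j^i}(x_j^i)$ remove the balls $B_{Lt_j^l}(x_j^l)$ for which $t_j^l/t_j^i\to0$. The resulting sets $A_j^i$ are disjoint for large $j$. After rescaling, each of them fills $B_L$ up to a set whose measure tends to zero. By Fatou's lemma if $s<1$, and by weak lower semicontinuity if $s=1$, we have $\liminf_j\int_{A_j^i}e_{w_j}\ge\int_{B_L}e_{w^i}$. Sum over $i$ and let $L\to\infty$.
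\end{proof}

In the rest of this section $f_j$ is given by \eqref{eq:fj}, the maps $g_j:M\to\N$ are Lipschitz, and $j$ runs through a subsequence along which
\begin{equation}\label{eq:mu}
w_j=g_j-f_j\quad\text{satisfies}\quad e_{w_j}\,dx\rightharpoonup\mu,
\end{equation}
for a finite measure $\mu$ on $M$. By Lemma~\ref{lem:pin}(a), $w_j\to0$ in $L^p$. For $\gamma:D\to M$ we write $\sigma_j(\gamma)=\sigma(f_j\circ\gamma,g_j\circ\gamma;D)$.

A \emph{random disc} is a map $\gamma=\chi\circ\Lambda$ as in Lemma~\ref{lem:pin}(b), where $D$ is $Q=[-1,1]^k$ or the standard simplex, $\Lambda$ and $L$ are fixed, and $\chi$ depends continuously on a random finite-dimensional parameter. It has \emph{size} $r\le1$, with constant $C_0$, if $\gamma$ is $C_0r$-Lipschitz and the law of each point $\gamma(x)$ has density at most $C_0r^{-m}$ on $M$. The map $\Lambda$ may be degenerate.

\begin{lemma}\label{lem:random}
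Let $\gamma$ be a random disc of size $r$ with values in a closed set $A\subset M$.
\begin{enumerate}
\item[(a)] For Lipschitz $w$ and a.e.\ $x\in D$, we have $\mathbb E\,e_{w\circ\gamma}(x)\le Cr^{sp-m}\int_Ae_w$. Here $C$ depends on $\gamma$ only through $C_0$.
\item[(b)] If $sp=k$, then $\big(\sigma_j(\gamma)-E(w_j\circ\gamma)\big)_+\to0$ in probability.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $s=1$ use the chain rule. For $s<1$ put $\Phi_t(\xi)=t^{-m}\int_{M\cap B_{2t}(\xi)}|w(\xi)-w|^p$. Let $t=C_0r|x-y|$. Averaging the triangle inequality over $M\cap B_t(\gamma(x))$ gives
\[
|w(\gamma(x))-w(\gamma(y))|^p\le C\Phi_t(\gamma(x))+C\Phi_t(\gamma(y)).
\]
Take expectations and integrate against $|x-y|^{-k-sp}dy$. The result is at most
\[
Cr^{sp-m}\int_A\int_0^\infty\Phi_t(\xi)\,t^{-1-sp}\,dt\,d\xi\le Cr^{sp-m}\int_Ae_w.
\]

(b) Suppose that $\sigma_j(\gamma)>E(w_j\circ\gamma)+\ve$ with probability at least $\ve$, for infinitely many $j$. We have $\mathbb E\|w_j\circ\gamma\|_{L^p}^p\to0$. By (a), the weighted integral in \eqref{eq:hyp}, computed for $w_j\circ\gamma$, has bounded expectation. By Markov's inequality we can choose, for each such $j$, a value of the parameter in the above event so that the last two conditions in \eqref{eq:hyp} hold. The first condition holds by Lemma~\ref{lem:pin}(b). This contradicts Lemma~\ref{lem:disc}.
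\end{proof}

Assume from now on in this section that $sp=k$. Consider finitely many random discs $\gamma_i$ of size $r$, with values in closed sets $A_i$. Lemma~\ref{lem:random}, combined with Lemma~\ref{lem:sigma}(c) and Markov's inequality, gives
\begin{equation}\label{eq:P1}
\limsup_j\mathbb P\big(\sigma_j(\gamma_i)\ne0\big)\le Cr^{-n}\mu(A_i).
\end{equation}
Combined with Fatou's lemma, it gives
\begin{equation}\label{eq:P2}
\mathbb E\,\liminf_j\sum_i\sigma_j(\gamma_i)\le Cr^{-n}\sum_i\mu(A_i).
\end{equation}

The next lemma replaces the constant in \eqref{eq:P2} by the sharp one. Let $U\subset\R^m$ be a bounded convex open set, identified with a subset of $M$ by a smooth $(1+\ve)$-bi-Lipschitz chart, where $\ve\le1$. Let $\Sigma$ be the Borel set of the points $x\in U$ at which
\begin{equation}\label{eq:tan}
\rho^{-n}\mu(x+\rho\,\cdot)\rightharpoonup\Theta(x)\,\Ha^n\llcorner T_x\qquad\text{as }\rho\to0,
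\end{equation}
for some $n$-plane $T_x$ and some $\Theta(x)\in(0,\infty)$. We recall a standard consequence of the differentiation theorem for measures \cite[Chapter 2]{AFP}. If $S$ is an $n$-dimensional Lipschitz graph, then \eqref{eq:tan} holds at $\Ha^n$-a.e.\ $x\in S\cap U$, with $T_x$ the tangent plane of $S$ and $\Theta=d\mu/d(\Ha^n\llcorner S)\in[0,\infty)$.

Let $V\subset\R^m$ be a $k$-dimensional subspace with fixed orthonormal coordinates. A \emph{box} is a product of $k$ nondegenerate closed intervals with rational endpoints, regarded as a subset of $V$. For a box $R$ put $U_R=\{x\,;\ x+R\subset U\}$. For $x\in\Sigma$ let $J_V(x)$ be the Jacobian of the orthogonal projection $T_x\to V^\perp$.

\begin{lemma}\label{lem:key}
Along a subsequence, for every box $R$, the functions $x\mapsto\sigma_j(x+R)$ converge a.e.\ in $U_R$ to a function $u_R$, and
\begin{equation}\label{eq:key}
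\kappa\int_{U_R}u_R\le(1+C\ve)\,|R|\int_\Sigma J_V\,d\mu,\qquad C=C(m,p).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: compactness.} Let $\omega\Subset U_R$ and let $h\in\R^m$ be small. Divide the lateral boundary of the prism $R+[0,1]h$ into $O(|h|^{1-k})$ affine images $F$ of $Q$, each of diameter $O(|h|)$. Cover $\omega$ by balls of radius $|h|$ with bounded overlap, and apply \eqref{eq:P1} in each ball. For every $F$ we get
\[
\limsup_j|\{x\in\omega\,;\ \sigma_j(x+F)\ne0\}|\le C|h|^{m-n}=C|h|^k.
\]
By the addition rule,
\begin{equation}\label{eq:BV}
\limsup_j|\{x\in\omega\,;\ \sigma_j(x+h+R)\ne\sigma_j(x+R)\}|\le C|h|.
\end{equation}
Thus the $L^1(\omega)$-distance between $\arctan\sigma_j(\cdot+R)$ and its mollification at scale $\eta$ has upper limit at most $C\eta$. These bounded functions are therefore precompact in $L^1_{\rm loc}$, and a diagonal argument gives the limits $u_R$. They take values in $\{0\}\cup[\ve_0,\infty]$. By \eqref{eq:BV} and Fatou's lemma,
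\begin{equation}\label{eq:per}
\mathbf 1_{\{u_R>0\}}\in BV_{\rm loc}(U_R).
\end{equation}

\emph{Step 2: structure of the slices.} Write $x=(x',b)\in V\times V^\perp$ and $U^b=\{x'\,;\ (x',b)\in U\}$. By Lebesgue's differentiation theorem, for a.e.\ $b$ the measures $\rho^{-n}\mu\big(U\cap(\,\cdot\times\overline B_\rho(b))\big)$ converge weakly to a finite measure $\mu_b$ on $V$. Cut $R$ into boxes with sides comparable to $\rho$. The addition rule and \eqref{eq:P2} give
\[
\fint_{B_\rho(x)}u_R\le C\rho^{-n}\mu\big(\{\dist(\cdot,x+R)\le\rho\}\big).
\]
Hence $u_R(x',b)\le C_1\mu_b(x'+R)$ a.e., with $C_1$ independent of $R$. Consider the finite set
\[
Z_b=\{z\in U^b\,;\ C_1\mu_b(\{z\})\ge\ve_0\}.
\]

For a.e.\ $b$ and a.e.\ $x'$, the following holds for all boxes with $x'+R\subset U^b$: the limit $u_R(x',b)$ exists, it satisfies the above bound, and $Z_b$ misses the boundary of $x'+R$. If $Z_b$ misses $x'+R$, we can cut $x'+R$ into translated boxes of $\mu_b$-measure less than $\ve_0/C_1$, so that $u_R(x',b)=0$. If $x'+R$ contains exactly one point $z\in Z_b$, the addition rule shows that $u_R(x',b)$ does not change when the box is shrunk around $z$. This value is therefore independent of $R$. As a function of $x'$ it is measurable and invariant under rational translations, so it is a.e.\ equal to a constant $\theta(z,b)$. Subdividing a general box, we obtain
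\begin{equation}\label{eq:atoms}
u_R(x',b)\le\sum_{z\in Z_b\cap(x'+R)}\theta(z,b)\qquad\text{for a.e.\ }x',
\end{equation}
with equality when the sum has at most one term. The function $\theta$ is a limit of averages of the $u_R(\cdot,b)$, so it is Borel once a null set of $b$ is discarded. Put $Z=\{(z,b)\,;\ z\in Z_b,\ \theta(z,b)>0\}$.

\emph{Step 3: rectifiability.} Let $(z,b)\in Z$. Choose a small rational $r>0$ and a box $R\supset z+rQ$ such that $R+rQ$ lies in $U^b$ and meets $Z_b$ only at $z$. Choose a ball $B\ni b$, from a fixed countable basis, with $R\times B\Subset U_{rQ}$. For a.e.\ $x'\in R$, we have $u_{rQ}(x',b)>0$ exactly when $x'\in z+rQ$. Thus $z=\zeta(b)$, where
\[
\zeta(b')=(2r)^{-k}\int_Rx'\,\mathbf 1_{\{u_{rQ}>0\}}(x',b')\,dx',\qquad b'\in B.
\]
There are countably many such maps $\zeta$, and they are of bounded variation by \eqref{eq:per}. Outside a null set of its domain, the graph of a BV map is covered by countably many Lipschitz graphs \cite[Theorem 5.34]{AFP}. After discarding a null set of $b$, the set $Z$ is therefore covered by the graphs of countably many Lipschitz maps $V^\perp\to V$.

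\emph{Step 4: changing the direction of the slice.} Fix one of these Lipschitz maps, again denoted by $\zeta$, and rational numbers $\theta_0,r_0>0$. Let $G$ be the set of $b$ for which $\zeta(b)$ is the only point of $Z_b$ in $B_{r_0}(\zeta(b))$ and $\theta(\zeta(b),b)>\theta_0$. Almost every $b_0\in G$ is a density point of $G$ such that \eqref{eq:tan} holds at $x_0=(\zeta(b_0),b_0)$, with $T=T_{x_0}$ the graph of $D\zeta(b_0)$ and $\Theta(x_0)\in[0,\infty)$. Fix such a point. Below, $\rho\to0$ through rational values.

Say that an affine map $\Lambda:Q\to\R^m$ \emph{crosses} $T$ if it is transversal to $T$ and sends an interior point of $Q$ to $T$. We claim that in this case, for small $\eta$ and $a$ uniformly distributed in $B_\eta$,
\begin{equation}\label{eq:cross}
\lim_{\rho\to0}\limsup_j\mathbb P\big(\sigma_j(x_0+\rho(a+\Lambda))\le\theta_0\big)=0.
\end{equation}
First let $\Lambda$ be the inclusion $Q\subset V$. With probability tending to one, $x_0+\rho(a+Q)$ lies in a slice with $b\in G$. If $\eta$ and $\rho$ are small, it then contains $(\zeta(b),b)$ and no other point of $Z_b\times\{b\}$. So \eqref{eq:cross} follows from the case of equality in \eqref{eq:atoms}.

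Now let $\Lambda$ be any map that crosses $T$. After a reflection of $Q$ if necessary, $\Lambda|_{\partial Q}$ is homotopic in $\R^m\setminus T$ to the inclusion $\partial Q\subset V$. Choose the homotopy piecewise affine, and extend it to a homotopy in $\R^m$ between the two discs. For small $\eta$, the closed $\eta$-neighborhood $A$ of its lateral simplices misses $T$, so $\rho^{-n}\mu(x_0+\rho A)\to0$. By \eqref{eq:P1}, $\sigma_j$ vanishes on all the translated and rescaled lateral simplices, with probability tending to one in the double limit. When it does, the addition rule shows that $\sigma_j$ takes the same value on the two discs. This proves \eqref{eq:cross}.

Put $w_{j,\rho}=w_j(x_0+\rho\,\cdot)$. Let $A$ be a compact set of vectors $a$ for which $a+\Lambda$ crosses $T$. Cover $A$ by finitely many balls in which \eqref{eq:cross} applies. By Lemma~\ref{lem:random}(b),
\begin{equation}\label{eq:slice}
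\liminf_{\rho\to0}\liminf_j\int_AE\big(w_{j,\rho}\circ(a+\Lambda)\big)\,da\ge\theta_0|A|.
\end{equation}

\emph{Step 5: the sharp constant.} Use orthonormal coordinates $\R^m=T^\perp\times T=\R^k\times\R^n$. We apply \eqref{eq:slice} with $A=[-\frac12,\frac12]^k\times[0,N]^n$ and $\Lambda_L(\xi)=(\xi,L\xi)$, where $L:\R^k\to\R^n$ is linear.

Suppose that $s<1$. Let $L=X/|Y|$, where $X\in\R^{n\times k}$ and $Y\in\R^{2k}$ have independent standard Gaussian entries. For $h\ne0$, the vector $Lh$ has the multivariate Student density
\begin{equation}\label{eq:student}
v\mapsto\frac1\kappa\,\frac{|h|^{2k}}{(|h|^2+|v|^2)^{(m+k)/2}}.
\end{equation}
Let $\Omega_\lambda$ be the event that $|L\xi|\le\lambda$ on $Q$, and let $P=[-\lambda,N+\lambda]^n$. For $a=(a',a'')$, the energy in \eqref{eq:slice} is
\[
\int_Q\int_Q\frac{|w_{j,\rho}(a'+\xi,a''+L\xi)-w_{j,\rho}(a'+\xi',a''+L\xi')|^p}{|\xi-\xi'|^{2k}}\,d\xi\,d\xi'.
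\]
Integrate it over $a\in A$ and over $\Omega_\lambda$. Substitute $y=a''+L\xi$, enlarge the range of $y$ to $P$, and then use \eqref{eq:student} for $v=L(\xi'-\xi)$. The result is at most
\begin{multline*}
\frac1\kappa\int_{[-\frac12,\frac12]^k}\int_{Q\times P}\int_{Q\times B_{2\lambda}}
\frac{|w_{j,\rho}(a'+\xi,y)-w_{j,\rho}(a'+\xi',y+v)|^p}{(|\xi-\xi'|^2+|v|^2)^{(m+k)/2}}\,d\xi'dv\,d\xi\,dy\,da'\\
\le\frac{1+C\ve}{\kappa}\,\rho^{-n}\int_{x_0+\rho(2Q\times P)}e_{w_j}.
\end{multline*}
For $s=1$ take $L=0$; the last bound then holds by Fubini's theorem. In both cases, \eqref{eq:slice}, Fatou's lemma and \eqref{eq:tan} give
\[
\kappa\,\theta_0N^n\,\mathbb P(\Omega_\lambda)\le(1+C\ve)\,\Theta(x_0)(N+2\lambda)^n.
\]
Letting $N\to\infty$ and then $\lambda\to\infty$, we get $\kappa\theta_0\le(1+C\ve)\Theta(x_0)$.

There are countably many choices of $(\zeta,\theta_0,r_0)$. So, after discarding another null set of $b$, we have $Z\subset\Sigma$ and $\kappa\theta\le(1+C\ve)\Theta$ on $Z$. By \eqref{eq:atoms} and the area formula,
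\[
\kappa\int_{U_R}u_R\le\kappa|R|\int\sum_{z\in Z_b}\theta(z,b)\,db\le(1+C\ve)|R|\int_Z\Theta J_V\,d\Ha^n.
\]
Since $\Theta\,\Ha^n\llcorner Z\le\mu$, this proves \eqref{eq:key}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}
The upper bounds come first.

\begin{proposition}\label{prop:upper}
Let $f\in\alpha$ be Lipschitz. If $sp<k$, then $f\in\E_\beta$. If $sp=k$, then $\inf_{g\in\E_\beta}E(g-f)\le\kappa\A(\alpha,\beta)$.
\end{proposition}
\begin{proof}
The first assertion is Lemma~\ref{lem:remove} with $l=k-1$ and $u=f$.

Let $sp=k$, let $(K,f,g,H)$ be admissible in \eqref{eq:A}, and let $\ve>0$ be small. Let $\xi$ be an interior point of an $n$-simplex $\tau$, and let $N_\xi\cong\R^k$ be the normal space of $\tau$ in $M$ at $\xi$. The differential of the triangulation at $\xi$, followed by the orthogonal projection onto $N_\xi$, defines a piecewise linear homeomorphism $\iota_\xi$ from the cone generated by $\tau^*-\hat\tau$ onto $N_\xi$. The metric is uniformly continuous on each simplex. So, after subdividing $K$, we may assume that $\iota_{\hat\tau}\circ\iota_\xi^{-1}$ is $(1+\ve)$-bi-Lipschitz and that $|f(\xi)-f(\hat\tau)|\le\ve$, for all $\tau$ and $\xi$.

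By homotopy extension we may assume that $g=f$ on $S_{k-1}$ and that $H$ is stationary there. Then $g|_{\tau^*}$ is homotopic, relative to $\partial\tau^*$, to $f|_{\tau^*}$ with an element $a_\tau\in\pi_k(\N,f(\hat\tau))$ inserted at $\hat\tau$, and $\sigma(a_\tau)=\sigma(h_\tau)$. By Lemma~\ref{lem:sigma}(a),(c), $a_\tau$ is represented by a bubble $v_\tau$ on $N_{\hat\tau}$ that equals $f(\hat\tau)$ outside the unit ball and satisfies $E(v_\tau)\le(1+\ve)\sigma(h_\tau)$. Use the functions $t$ and $z$ of Section~\ref{sec:prel} with $l=k$. For small $\eta>0$ define
\[
w_\eta(x)=v_\tau\big(\eta^{-1}\iota_{\hat\tau}(z(x)-\hat\tau)\big)-f(\hat\tau)\quad\text{if }z(x)\in\tau^*,\qquad\qquad u_\eta=\Pi(f+w_\eta).
\]
The map $w_\eta$ is a Lipschitz function of $z(x)$. It vanishes outside the set $A_\eta$ of the points
\begin{equation}\label{eq:coord}
x=\xi+\eta\,t(\xi)\,\iota_\xi^{-1}(\zeta),\qquad \xi\in\operatorname{int}\tau,\quad\dim\tau=n,\quad \zeta\in N_\xi,\quad|\zeta|\le2.
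\end{equation}
At such a point, $t(x)=t(\xi)$ and $w_\eta(x)=v_\xi(\zeta)-f(\hat\tau)$, where $v_\xi=v_\tau\circ\iota_{\hat\tau}\circ\iota_\xi^{-1}$. In particular $f+w_\eta$ stays within $2\ve$ of $\N$. By the choice of $a_\tau$, the maps $u_\eta$ and $g$ are homotopic on $S_k$. Lemma~\ref{lem:remove} gives $u_\eta\in\E_\beta$.

The increment of $u_\eta-f$ between $x$ and $x'$ is at most $(1+C\ve)|w_\eta(x)-w_\eta(x')|+C|x-x'|$, and it vanishes unless $x$ or $x'$ lies in $A_\eta$. Since $|A_\eta|\to0$,
\begin{equation}\label{eq:proj}
|u_\eta-f|_{W^{s,p}}\le(1+C\ve)|w_\eta|_{W^{s,p}}+o(1)\qquad\text{as }\eta\to0.
\end{equation}

In the coordinates \eqref{eq:coord}, the volume element is $(1+o(1))(\eta t(\xi))^k\,d\zeta\,d\Ha^n(\xi)$, uniformly. By \eqref{eq:lip}, $e_{w_\eta}\le C(\eta t)^{-k}$, with $C$ independent of $\eta$. Under the dilation by $(\eta t(\xi))^{-1}$ about a fixed $\xi$, the map $w_\eta+f(\hat\tau)$ converges locally uniformly to $v_\xi$, regarded as a map on $T_\xi M$ that is constant along $\tau$. For $s<1$ write
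\[
E(w_\eta)=\int_{A_\eta}\int_M\big(2-\mathbf 1_{A_\eta}(x')\big)\frac{|w_\eta(x)-w_\eta(x')|^p}{|x-x'|^{m+k}}\,dx'\,dx
\]
and pass to the limit by dominated convergence. In the limit, integration of the kernel along $T_\xi\tau$ gives $\kappa|\zeta-\zeta'|^{-2k}$, by \eqref{eq:kappa}. For $s=1$, we have $\eta t|\nabla w_\eta|\to|\nabla v_\xi(\zeta)|$ for a.e.\ $(\xi,\zeta)$, and dominated convergence applies again. In both cases
\[
\lim_{\eta\to0}E(w_\eta)=\kappa\sum_\tau\int_\tau E(v_\xi)\,d\Ha^n(\xi)\le(1+C\ve)\,\kappa\sum_\tau\sigma(h_\tau)\Ha^n(\tau),
\]
with $C=C(k,p)$. Together with \eqref{eq:proj}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Suppose that the lower limit is finite. Along a subsequence, choose Lipschitz maps $g_j\in\beta$ such that \eqref{eq:mu} holds and $\mu(M)$ equals this lower limit.

Let $X_{a'}(x)$ be the projection of $a'\in\R^\nu$ onto $T_xM$. Let $\phi$ be the time-one flow of $X_{a'}$, with $a'$ uniformly distributed in a small cube. If $\Delta$ is a $k$-simplex of a fixed triangulation $K$, then $\phi|_\Delta$ is a random disc.

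Suppose that $sp>k$. By Lemma~\ref{lem:random}(a) we can choose values $\phi_j$ of $\phi$ such that, on every $\Delta$, the maps $w_j\circ\phi_j$ are bounded in $W^{s,p}$ and tend to zero in $L^p$. The embedding $W^{s,p}(\Delta)\subset C(\Delta)$ is compact, so they tend to zero uniformly on $K^k$. Then $\alpha$ and $\beta$ agree on $K^k$, a contradiction.

From now on $sp=k$. If $\mu=0$, then by \eqref{eq:P1} there are $j$ and $\phi$ with $\sigma_j(\phi|_\Delta)=0$ for all $\Delta$, which gives the same contradiction. Hence $\mu(M)>0$. It remains to prove that $\kappa\A(\alpha,\beta)\le\mu(M)$. For this we construct a grid that follows the tangent planes of $\mu$.

\emph{Choice of coordinates.} Fix $\ve>0$. Take a triangulation so fine that each $m$-simplex has affine coordinates in which it is $(1+\ve)$-bi-Lipschitz to its image in $M$. After moving it by a generic $\phi$, we may assume that its $(m-1)$-skeleton is $\mu$-null. Define $\Sigma$ and $T_x$ in each open $m$-simplex by \eqref{eq:tan}. Cut each simplex by a fine cubical grid in generic position. By Lusin's theorem we obtain finitely many convex polytopes $P_i$ and $n$-planes $T_i$ such that
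\[
\mu(F)=0\quad\text{for }F=\bigcup_i\partial P_i,\qquad\qquad\sum_i\int_{\Sigma\cap P_i}\dist(T_x,T_i)\,d\mu\le\ve.
\]
In $P_i$ choose orthonormal coordinates for which $T_i$ is a coordinate plane. The sum of the Jacobians $J_V$ over the coordinate $k$-planes $V$ is a Lipschitz function of $T_x$, and it equals one when $T_x=T_i$. Hence
\begin{equation}\label{eq:align}
\sum_i\sum_V\int_{\Sigma\cap P_i}J_V\,d\mu\le\mu(M)+C\ve,\qquad C=C(m).
\end{equation}
Pass to a subsequence for which Lemma~\ref{lem:key} holds for all $U=\operatorname{int}P_i$ and all these $V$.

\emph{The grid.} Let $\eta>0$ be small and let $r\ll\eta$ be rational. Cut each $P_i$ by the cubical grid of mesh $r$ in its coordinates, and take the common refinement of the faces along $F$. This decomposes $M$ into convex cells of diameter $O(r)$. The barycentric subdivision of this decomposition is a smooth triangulation, and it defines dual cells. The number of cells that meet a ball of radius $r$ is bounded independently of $r$ and $\eta$.

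Let $\vartheta:M\to[0,1]$ be smooth, vanish near $F$, and equal one where $\dist(\cdot,F)\ge\eta$. Let $a\in[0,r]^m$ and $a'\in[0,r]^\nu$ be independent and uniformly distributed, and regard $a$ as a constant vector field in the coordinates of each $P_i$. We now let $\phi$ be the time-one flow of $\vartheta a+(1-\vartheta)X_{a'}$. If $r$ is small in terms of $\vartheta$, then $\phi$ is $2$-bi-Lipschitz, moves points by $O(r)$, and is the translation by $a$ where $\dist(\cdot,F)\ge2\eta$. Since $\max(\vartheta,1-\vartheta)\ge1/2$, the law of each $\phi(x)$ has density $O(r^{-m})$. The implied constants do not depend on $r$ or $\eta$.

The maps $f_j\circ\phi$ and $g_j\circ\phi$ belong to $\alpha$ and $\beta$. For every $j$ and every $\phi$, we therefore have
\begin{equation}\label{eq:comp}
\A(\alpha,\beta)\le\sum_\tau\sigma_j(\phi|_{\tau^*})\,\Ha^n(\tau),
\end{equation}
where $\tau$ runs over the $n$-cells. Indeed, if the sum is finite, the two maps are $\delta$-close on the dual $(k-1)$-skeleton. The resulting homotopy extends to the complement of the $n$-cells, and it is admissible in \eqref{eq:A} for the barycentric subdivision. Split the sum in \eqref{eq:comp} as $Y_j+Y_j'$, where $Y_j$ collects the cells with $\dist(\tau,F)>3\eta$.

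\emph{Cells far from $F$.} Here $\tau^*=\hat\tau+R_V$, where $R_V=[-r/2,r/2]^k$ lies in the coordinate plane $V$ orthogonal to $\tau$. Moreover $\phi(\tau^*)=\hat\tau+a+R_V$ and $\Ha^n(\tau)\le(1+\ve)^nr^n$. For fixed $V$, the cubes $\hat\tau+[0,r]^m$ have disjoint interiors. By Lemma~\ref{lem:key}, $Y_j$ converges almost surely. Since $|R_V|=r^{m-n}$, \eqref{eq:key} and \eqref{eq:align} give
\[
\kappa\,\mathbb E\lim_jY_j\le(1+\ve)^nr^{n-m}\sum_i\sum_V\kappa\int u_{R_V}\le(1+C\ve)\big(\mu(M)+C\ve\big),\qquad C=C(m,p).
\]

\emph{Cells near $F$.} Each $\tau^*$ is a union of a bounded number of $k$-simplices. On each of them $\phi$ is a random disc of size $r$, with values in a ball of radius $O(r)$, and these balls have bounded overlap. Also $\Ha^n(\tau)=O(r^n)$. The addition rule and \eqref{eq:P2} give
\[
\mathbb E\liminf_jY_j'\le C'\mu\big(\{\dist(\cdot,F)\le4\eta\}\big),
\]
where $C'$ does not depend on $r$ or $\eta$. The right-hand side tends to zero with $\eta$, because $\mu(F)=0$.

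Insert both bounds in \eqref{eq:comp}, and let $\eta\to0$ and then $\ve\to0$. We obtain $\kappa\A(\alpha,\beta)\le\mu(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Formula \eqref{eq:main} follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}. The number $\A(\alpha,\beta)$ is finite because \eqref{eq:A} has competitors, and it is positive by the two propositions. Both $k(\alpha,\beta)$ and $\A(\alpha,\beta)$ are symmetric by definition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume $\alpha\ne\beta$. Then $k=1$ and $\kappa=\omega_{m-1}$. The degrees $d_\tau$ of the maps $h_\tau$ form the difference cocycle of $f$ and $g$ on the dual complex. It represents $\beta-\alpha$, and every cocycle in this class arises from some $H$. Since $\sigma(h_\tau)=\sigma_p^p(d_\tau)$, we get \eqref{eq:circle}.

For $1<p\le4$, it is proved in \cite[Theorem 1.3]{MMS} that $\sigma_p^p(d)=2^p\pi^{3/2}|d|\,\Gamma(\frac{p-1}2)/\Gamma(\frac p2)$. On the torus, the class $d\in\Z^m\setminus\{0\}$ is dual to a level set of $\theta\mapsto e^{id\cdot\theta}$. This level set has area $(2\pi)^{m-1}|d|$. It is calibrated by a constant form, so it has least area in its homology class. This gives \eqref{eq:torus}.
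\end{proof}

\begin{proof}[The example announced in Remark \ref{rem}]
Let $M=\Sp^1$ and $s=p=1$. Let $\N_0\subset\R^3$ be a fixed torus with a small disc removed. Close the hole by a long straight tube that ends in a round bulb, wider than the rest of the surface, and call the resulting torus $\N$. Let $\Gamma$ be the equator of the bulb orthogonal to the tube, and let $L=\dist(\Gamma,\N_0)$. No other translate of $\Gamma$ lies in $\N$. Let $\alpha$ be the trivial class and $\beta$ a fixed nontrivial class.

Every Lipschitz loop $f\in\beta$ meets $\N_0$. Since $\pi_1(\N)$ is abelian, $f$ becomes trivial when we insert at that point a suitable loop in $\N_0$, of length bounded independently of $f$ and $L$. Making the insertion on a short arc gives $\Dist_{W^{1,1}}(\E_\beta,\E_\alpha)\le C$, with $C$ independent of $L$.

Now let $f_j\in\alpha$ run $j$ times around $\Gamma$. Suppose that $g_j\in\beta$ and that $w_j=g_j-f_j$ satisfies $\int|w_j'|\le L$. On one of the $j$ periods, the oscillation of $w_j$ is at most $L/j$. By the property of $\Gamma$, $w_j\to0$ on that period. But $|w_j|\ge L$ at a point where $g_j$ meets $\N_0$. Hence $\Dist_{W^{1,1}}(\E_\alpha,\E_\beta)\ge L$, and symmetry fails for large $L$.
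\end{proof}

\end{document}
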